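\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\trace}{\operatorname{trace}}

\title{A short proof of the multi-line queue construction\\ for the multi-type ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin showed that the stationary distribution of the multi-type asymmetric simple exclusion process on a ring can be sampled by passing a stationary configuration with one type fewer through a priority queue with rejected services. We prove this directly from the sampling algorithm. The main observation is that moving a service by one site has the same effect as applying one exclusion update to the arrivals. Together with the quadratic equation of a $2\times2$ matrix and an induction on the number of customers, this shows that the algorithm intertwines the two generators. The proof uses no matrix product representation, Yang--Baxter equation or Macdonald polynomials. We also deduce the queue-length form of the construction, and the construction on $\ZZ$.
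\end{abstract}

\section{Introduction and main results}

The \emph{asymmetric simple exclusion process} (ASEP) with several types of particle is a Markov chain in which neighbours tend to sort themselves into increasing order. On a ring the sorting can never be completed, and the resulting equilibrium has a rich structure.

Fix $L\geq2$ and $q\in[0,1)$. A configuration of the $N$-type ASEP is an element $\eta$ of $\{1,\dots,N,\infty\}^{\ZZ_L}$, where $\infty$ denotes a hole. For each $i\in\ZZ_L$, the entries $\eta_i$ and $\eta_{i+1}$ change places at rate $1$ if $\eta_i>\eta_{i+1}$, and at rate $q$ if $\eta_i<\eta_{i+1}$. The number $k_n$ of particles of type $n$ is conserved. Once the counts $k_1,\dots,k_N$ are fixed the chain is irreducible, so it has a unique stationary distribution.

For $N=1$ this distribution is uniform. For $N=2$ it was found by Derrida, Janowsky, Lebowitz and Speer \cite{DJLS}. For $q=0$ and all $N$, Ferrari and Martin \cite{FM}, extending work of Angel \cite{Angel}, constructed it from queues in tandem. Martin \cite{Martin} generalised that construction to all $q\in[0,1)$. Our purpose is to give a short and elementary proof of his theorem.

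\subsection{The algorithm and the main theorem}

Let $N\geq2$. The following procedure is the assignment step of \cite[Algorithm 2]{Martin}.

\begin{algorithm}\label{algo}
The input is a configuration $A\in\{1,\dots,N-1,\infty\}^{\ZZ_L}$ and a set $S\subseteq\ZZ_L$. Each site $x$ with $A_x<\infty$ holds a \emph{customer} of type $A_x$. Each site of $S$ holds a \emph{service}, initially free. There must be at least as many services as customers.
\begin{itemize}
\item Serve the customers one at a time in increasing order of type, breaking ties in any way.
\item A customer at $x$ takes the service at $x$ if there is one and it is free. Otherwise, if $m$ services are free, it takes the $j$th of them in cyclic order after $x$ with probability
\begin{equation}\label{choice}
\frac{q^{j-1}}{1+q+\dots+q^{m-1}},\qquad 1\leq j\leq m.
\end{equation}
\item The output is the configuration $D$ with $D_i=n$ if the service at $i$ was taken by a customer of type $n$, with $D_i=N$ if that service is still free, and with $D_i=\infty$ if $i\notin S$.
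\end{itemize}
\end{algorithm}

\begin{theorem}[Martin {\cite[Theorems 1.1 and 1.2]{Martin}}]\label{thm:main}
Let $K=k_1+\dots+k_N\leq L$. Let $A$ have the stationary distribution of the $(N-1)$-type ASEP on $\ZZ_L$ with counts $k_1,\dots,k_{N-1}$, and let $S$ be an independent uniform subset of $\ZZ_L$ of size $K$. Then the output of Algorithm \ref{algo} has the stationary distribution of the $N$-type ASEP with counts $k_1,\dots,k_N$.
\end{theorem}

Starting from a uniform one-type configuration and applying the algorithm $N-1$ times gives the $N$ lines of a \emph{multi-line diagram}, whose last line is an exact stationary sample.

We obtain Theorem \ref{thm:main} from an identity that holds for every input. Write $G$ for the ASEP generator, whatever the number of types.

\begin{theorem}\label{thm:intertwine}
Let $P(A,D)$ be the probability that Algorithm \ref{algo} turns $A$ into $D$ when $S$ is uniform of size $K$. Then $GP=PG$.
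\end{theorem}

\subsection{Related work}

Several proofs of Theorem \ref{thm:main} are known. Martin starts from the matrix product solution of Prolhac, Evans and Mallick \cite{PEM}. He reads it as a weight on cyclic queue-length processes, and connects these to the algorithm through geometric marks and a minimal compatible process. Aggarwal, Nicoletti and Petrov \cite{ANP} derive stationarity from the Yang--Baxter equation for a limit of fused vertex models, which they then match with Martin's queues. Kuniba, Okado and Scrimshaw \cite{KOS} write the multi-line weights as traces of oscillator operators, and prove Zamolodchikov--Faddeev relations for the resulting matrix product.

The closest work is that of Corteel, Mandelshtam and Williams \cite{CMW}. They prove exchange relations for the generating polynomials of multi-line queues, by induction on the number of lines and a case analysis of two-line weights. They then apply a result of Cantini, de Gier and Wheeler \cite{CdGW} to reach the ASEP. Our Proposition \ref{prop:local} is an operator counterpart of their two-line relations, and Lemma \ref{lem:order} corresponds to their Lemma 2.1.

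Other ingredients are also borrowed. Intertwining relations like Theorem \ref{thm:intertwine}, proved by a sum that telescopes around the ring, appear in matrix product form in \cite{PEM,AAMP}. The quadratic relation \eqref{quadratic} is the familiar Hecke relation of the ASEP \cite{AR}. The picture of a customer touring the ring and refusing each service with probability $q$ is from \cite[Section 4.2]{Martin}. Our contribution is the derivation of the local relations from the algorithm itself. Lemma \ref{lem:move} and the identity \eqref{key} replace the case analysis, and no weight of a diagram is ever computed.

\subsection{Plan of the paper}

Sections \ref{sec:queue} and \ref{sec:ring} contain the whole proof of Theorems \ref{thm:main} and \ref{thm:intertwine}. The last two sections are supplements, which recover the other forms of the construction given in \cite{Martin}. Section \ref{sec:weights} treats the weights on queue-length processes, and Section \ref{sec:line} treats the process on $\ZZ$.

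\section{Queueing construction}\label{sec:queue}

Give each customer an independent random \emph{list} of sites. The list of a customer at $x$ begins with $x$. It continues with the sequence $x+1,x+2,\dots$, running round the ring for ever, from which each term is deleted independently with probability $q$. On its turn, \emph{a customer takes the first free service on its list}.

This is the rule of Algorithm \ref{algo}. Indeed, if there is no free service at $x$, then the $j$th of the $m$ free services is taken with probability $\sum_{r\geq0}(1-q)q^{j-1+rm}$, which equals \eqref{choice}.

\begin{lemma}\label{lem:order}
For fixed $A$ and $S$, the law of the output does not depend on how ties are broken.
\end{lemma}

\begin{proof}
To compare two fixed orders, it suffices to interchange two consecutive customers of the same type. Let $F$ be the set of free services just before their turns, and let $d$ and $e$ be the first elements of $F$ on their lists. If $d\neq e$, they take $d$ and $e$ in either order. If $d=e$, the earlier customer takes $d$ and the later one continues down its list. The rest of that list is a fresh thinning of $d+1,d+2,\dots$, whichever customer it belongs to. So the unordered pair of services taken has the same law in both orders, and the output depends on the two choices only through this pair.

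An order chosen while the algorithm runs gives the same law, by induction on the number of customers: what remains after the first step is another instance of the algorithm.
\end{proof}

We may therefore write $P_S(A,D)$ for the probability of the output $D$ given $A$ and $S$. Thus $P=\EE P_S$, where the expectation is over $S$.

\section{Proofs of the main results on $\ZZ_L$}\label{sec:ring}

We regard $P_S$ as a matrix with rows indexed by inputs and columns by outputs, and we identify a map on configurations with its $0$--$1$ matrix. A product $XY$ then means ``first $X$, then $Y$''. We write $[X,Y]=XY-YX$.

Fix a pair of sites $i,i+1$. Let $\sigma$ exchange the entries at these sites, and let $\tau$ sort them into non-decreasing order. Put
\[
T=T_i=q\sigma+(1-q)\tau,\qquad\text{so that}\qquad G=\sum_{i\in\ZZ_L}(T_i-I).
\]
If the two entries are equal, $T$ does nothing. On the increasing and decreasing arrangements of two distinct entries, it acts as $\left(\begin{smallmatrix}1-q&q\\1&0\end{smallmatrix}\right)$. Hence
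\begin{equation}\label{quadratic}
T^2=(1-q)T+qI.
\end{equation}
It follows that every matrix $U$ satisfies
\begin{equation}\label{key}
[T,\,TU+UT]=[T^2,U]=(1-q)[T,U].
\end{equation}

Given a set $R$ of sites outside the pair, write $P_{00}$, $P_{10}$, $P_{01}$, $P_{11}$ for $P_S$ with $S=R$, $R\cup\{i\}$, $R\cup\{i+1\}$, $R\cup\{i,i+1\}$ respectively.

\begin{proposition}\label{prop:local}
For every $R$:
\begin{itemize}
\item[(i)] $[T,P_{00}]=0$;
\item[(ii)] $[T,P_{10}+P_{01}]=(1-q)(P_{01}-P_{10})$;
\item[(iii)] $[T,P_{11}]=0$.
\end{itemize}
\end{proposition}

We first deduce the theorems, and then prove the proposition.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:intertwine}}

The sets $R\cup\{i\}$ and $R\cup\{i+1\}$ are equally likely values of $S$. Averaging Proposition \ref{prop:local} therefore gives
\begin{equation}\label{gradient}
[T_i,P]=(1-q)\,\EE\big[\big(\ind(i+1\in S)-\ind(i\in S)\big)P_S\big].
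\end{equation}
The right side sums to zero over $i\in\ZZ_L$. So $GP=PG$, which is Theorem \ref{thm:intertwine}.

If $\pi$ is the stationary distribution with counts $k_1,\dots,k_{N-1}$, then $(\pi P)G=\pi GP=0$. The law $\pi P$ of the output is thus stationary, and the output has counts $k_1,\dots,k_N$. This proves Theorem \ref{thm:main}. \qed

\subsection{Proof of Proposition \ref{prop:local}}

The following lemma is what links the queue to the ASEP.

\begin{lemma}[Moving a service]\label{lem:move}
$P_{01}=TP_{10}\,\sigma$.
\end{lemma}

\begin{proof}
In each of the systems $10$ and $01$, the pair holds exactly one service. Call it $s$ in both; the final factor $\sigma$ accounts for its position in the output. Keep only the services on each list, and regard a hole as a customer who is never served.

The list of a customer outside the pair has the same law in both systems. The list of a customer in the pair consists of a possible \emph{initial} $s$, followed by an independent thinning of the services met along $i+2,i+3,\dots$. The law of this second part is the same for both sites and both systems. So all that matters is who has an initial $s$.

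In system $10$, only the customer at $i$ has one. In system $01$, the customer at $i+1$ has one, and with probability $1-q$ so does the customer at $i$. When both have one, we can delete it from the list of the customer who comes later, since $s$ cannot be free by that customer's turn. So in system $01$ the initial $s$ belongs to a single customer, whose type is $A_{i+1}$ with probability $q$ and $\min(A_i,A_{i+1})$ with probability $1-q$. This is system $10$ after applying $\sigma$ to the input with probability $q$, and $\tau$ with probability $1-q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
(i) Customers at $i$ and at $i+1$ meet the same services in the same order, so $TP_{00}=P_{00}$. The output has holes at both sites, so $P_{00}T=P_{00}$.

\medskip
(ii) Put $U=P_{10}\sigma$. Lemma \ref{lem:move} says that $TU=P_{01}$. Every output of $U$ has a hole at $i$, so $UT=U\sigma=P_{10}$. Now (ii) is \eqref{key}.

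\medskip
(iii) We show that row $A$ of $[T,P_S]$ vanishes for all $S\supseteq\{i,i+1\}$, by induction on the number of customers in $A$. If there are none, then $A_i=A_{i+1}=\infty$ and $D_i=D_{i+1}=N$, so $T$ acts trivially on both input and output. Otherwise choose a customer of the smallest type $c$, at site $x$ say. By Lemma \ref{lem:order} we may serve this customer first, both in $A$ and in $A\sigma$.

\smallskip
\emph{Suppose $x\in\{i,i+1\}$.} The customer takes the service at its own site. That site then holds neither a customer nor a free service, so it makes no difference to the later steps whether it is the left or the right site of the pair. Hence $\sigma P_S=P_S\sigma$ in row $A$. Moreover, both input and output have their smallest value $c$ at $x$. So $\tau$ acts on both as the identity if $x=i$, and on both as $\sigma$ if $x=i+1$. Hence $\tau P_S=P_S\tau$ in row $A$ as well, and row $A$ of $[T,P_S]$ vanishes.

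\smallskip
\emph{Suppose $x\notin\{i,i+1\}$.} Let $p_d$ be the probability that the customer takes the service at $d$. Let $A'$ be $A$ with this customer removed, and let $J_d$ be the map that writes $c$ at site $d$. Conditioning on the first step,
\[
P_S(A,\cdot)=\sum_{d\in S}p_d\,\big(P_{S\setminus\{d\}}J_d\big)(A',\cdot),
\]
and the same formula holds with $A\sigma$ and $A'\sigma$ in place of $A$ and $A'$. So row $A$ of $[T,P_S]$ equals row $A'$ of
\[
\sum_{d\in S}p_d\,\big[T,\,P_{S\setminus\{d\}}J_d\big].
\]
For $d\notin\{i,i+1\}$ the map $J_d$ commutes with $T$, so that term contributes nothing, by induction. For the other two terms, \eqref{choice} gives $p_{i+1}=qp_i$ (both are zero if $x\in S$). It remains to show that $T$ commutes with
\[
V=P_{01}J_i+qP_{10}J_{i+1},
\]
where we restrict to inputs whose entries are all at least $c$.

Put $U=P_{10}\sigma J_i$. Then $P_{01}J_i=TU$ by Lemma \ref{lem:move}, and $P_{10}J_{i+1}=U\sigma$. Every output of $U$ has its smallest value $c$ at site $i$, so $U\tau=U$, and hence $UT=qU\sigma+(1-q)U$. Therefore
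\[
V=TU+UT-(1-q)U,
\]
which commutes with $T$ by \eqref{key}.
\end{proof}

This completes the proof of the main theorem.

\section{Queue-length weights}\label{sec:weights}

The ring construction has a second form \cite[Theorems 3.3 and 3.4]{Martin}. Take $A$ and $S$ with counts as in Theorem \ref{thm:main}, with $k_N\geq1$. Consider a configuration $D\in\{1,\dots,N,\infty\}^{\ZZ_L}$ together with non-negative integers $Q_i^{(n)}$, for $i\in\ZZ_L$ and $1\leq n<N$. Call $(Q,D)$ \emph{valid} if the occupied set of $D$ is $S$, if $D_i\leq A_i$ for $i\in S$, and if
\[
Q^{(n)}_{i+1}-Q^{(n)}_i=\ind(A_i=n)-\ind(D_i=n)\qquad\text{for all $i$ and $n$.}
\]
Martin's weight of a valid pair, with its factors grouped by type, is
\[
w(Q,D)=\prod_{n=1}^{N-1}\Bigg(\prod_{i:\,D_i=n\neq A_i}\big(1-q^{Q_i^{(n)}}\big)\prod_{i:\,n<D_i<\infty}q^{Q_i^{(n)}}\Bigg).
\]
The next result shows that choosing $(Q,D)$ in proportion to $w$ gives $D$ the law $P_S(A,\cdot)$, so that Theorem \ref{thm:main} applies to this form too. The proof is the standard evaluation of an oscillator trace; compare \cite{KOS}.

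\begin{proposition}
Let $r_n=k_{n+1}+\dots+k_N$. For every $D$, the sum over valid pairs satisfies
\[
\sum_Q w(Q,D)=P_S(A,D)\prod_{n=1}^{N-1}(1-q^{r_n})^{-1}.
\]
\end{proposition}

\begin{proof}
Both sides vanish unless $D$ has counts $k_1,\dots,k_N$, occupied set $S$, and $D_i\leq A_i$ on $S$. So assume these conditions. Let $\epsilon,\delta,\alpha$ be the matrices indexed by $\{0,1,\dots\}$ whose only non-zero entries are $\epsilon_{k,k+1}=1$, $\delta_{k,k-1}=1-q^k$ and $\alpha_{k,k}=q^k$. They satisfy
\begin{equation}\label{osc}
\epsilon\alpha=q\alpha\epsilon,\qquad \epsilon\delta=q\delta\epsilon+(1-q)I.
\end{equation}
The sum over $Q$ factorises over types. The $n$th factor is the trace of the word $W$ whose $i$th letter is $\epsilon$ if $A_i=n\neq D_i$, is $\delta$ if $D_i=n\neq A_i$, is $\alpha$ if $n<D_i<\infty$, and is $I$ otherwise. The trace is finite because $W$ contains $r_n\geq1$ letters $\alpha$.

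In the algorithm, condition on the types below $n$ being placed as in $D$, and first serve those customers of type $n$ who stand at a free service. The remaining customers of type $n$ are then the letters $\epsilon$, and the free services are the $m$ letters $\delta$ and $\alpha$. Let $\rho(W)$ be the probability that these customers take exactly the $\delta$'s. It suffices to show that $\trace W=\rho(W)/(1-q^{r_n})$.

If $W$ has no $\epsilon$, then $W=\alpha^{r_n}$ and this is clear. Otherwise use \eqref{osc} to move one $\epsilon$ once round the trace. This gives
\[
\trace W=q^m\trace W+\sum_j(1-q)q^{j-1}\trace W_j.
\]
The sum is over those $j$ for which the $j$th free service after this $\epsilon$ is a $\delta$, and $W_j$ is $W$ with these two letters deleted. By \eqref{choice}, $\rho$ obeys the same recursion, so the claim follows by induction.
\end{proof}

\section{Systems on the line}\label{sec:line}

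Fix $\lambda_1,\dots,\lambda_N>0$ with sum $\mu<1$. We use two standard facts about the ASEP on $\ZZ$.
\begin{itemize}
\item There is a unique ergodic translation-invariant stationary distribution $\nu^{(N)}$ with densities $\lambda_1,\dots,\lambda_N$, and its occupied sites form a Bernoulli process (see \cite{FKS} and \cite[Section 3.1]{Martin}).
\item A configuration $\eta$ has a stationary law if and only if $\EE\, Gf(\eta)=0$ for every local function $f$, meaning one that depends on finitely many sites \cite[Chapter I]{Liggett}.
\end{itemize}

Let $A\sim\nu^{(N-1)}$, with densities $\lambda_1,\dots,\lambda_{N-1}$, and let $S$ be an independent Bernoulli($\mu$) subset of $\ZZ$. Read sites as times. The customer at $i$ joins a queue at time $i$. A service is offered to the customers present in order of type, and the first to accept it departs. A newcomer always accepts, and every other customer accepts with probability $1-q$. Define the output $D$ as in Algorithm \ref{algo}.

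\begin{theorem}[Martin {\cite[Theorems 3.1 and 3.2]{Martin}}]
The output of this queue in equilibrium has law $\nu^{(N)}$.
\end{theorem}

\begin{proof}
\emph{The equilibrium queue.} Take i.i.d.\ variables $B_i$ with $\PP(B_i\geq b)=q^b$, independent of $A$ and $S$. Give a service at $i$ to whichever has the smaller type of the newcomer and the $(B_i+1)$th waiting customer in order of type; either or both may be absent. This realises the rule above.

The number $Z_i$ of customers waiting just before time $i$ goes up by one at an arrival without a service. It goes down by one at a service without an arrival if $B_i<Z_i$, and otherwise it is unchanged. So $Z$ is a birth-and-death chain, monotone in its initial value. It is positive recurrent because the arrival rate $\mu-\lambda_N$ is less than $\mu$. Starting it from $0$ further and further in the past gives, as an increasing limit, its stationary version. This version vanishes at arbitrarily negative times, and running the queue from those times defines the equilibrium output $D$.

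As a translation-covariant function of $(A,S,B)$, the configuration $D$ is translation-invariant and ergodic. Conservation of customers gives it the densities $\lambda_1,\dots,\lambda_N$. It remains to prove that its law is stationary.

\smallskip
\emph{Forgetting the past.} Let $f$ depend only on sites in $(-m,m)$, and let $M>m$. Restart the chain $Z$ at time $-M+1$ from the value $\max(Z_{-M+1},1)$. The law of this value does not depend on $M$, so by recurrence the restarted chain hits $0$ by time $-m$ with probability $1-o(1)$ as $M\to\infty$. By monotonicity, on this event:
\begin{itemize}
\item[$(*)$] every queue that holds at most one customer just before time $-M+1$, and is then driven by $(A,S,B)$, has output equal to $D$ on $[-m,m]$.
\end{itemize}

\emph{Stationarity.} When there are finitely many customers, the queue agrees with the list procedure of Section \ref{sec:queue}, run on $\ZZ$. Indeed, in that procedure the service at $j$ goes to the first customer, in order of service, who has $j$ on its list and has taken no service to the left of $j$. The proofs of Lemma \ref{lem:order}, Lemma \ref{lem:move} and Proposition \ref{prop:local} apply unchanged, since $S$ is almost surely unbounded above. So \eqref{gradient} holds for inputs with finitely many customers.

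Let $D^M$ be the output when only the customers in $[-M,M]$ are kept, and let $g(A)=\EE[f(D^M)\mid A]$. This is a local function of $A$, so $\EE\,Gg(A)=0$. In the sum $Gg=\sum_i(T_i-I)g$, the terms with $i\geq M$ or $i<-M-1$ vanish. The term $i=-M-1$ can alter only the customer at $-M$, so it has expectation $o(1)$ by $(*)$. Summing \eqref{gradient} over the remaining range $-M\leq i<M$ gives
\[
0=\EE\,Gf(D^M)+(1-q)\,\EE\big[\big(\ind(M\in S)-\ind(-M\in S)\big)f(D^M)\big]+o(1).
\]
By $(*)$, the first term tends to $\EE\,Gf(D)$. In the second term, $(*)$ lets us replace $f(D^M)$ by $f(D^{M-1})$ at a cost of $o(1)$. The latter is independent of both indicators, and they have the same mean, so the second term tends to $0$. Hence $\EE\,Gf(D)=0$.
\end{proof}

\end{document}
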